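\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\axiom}[1]{\mathsf{#1}}
\newcommand{\ZF}{\axiom{ZF}}
\newcommand{\ZFC}{\axiom{ZFC}}
\newcommand{\KWP}{\axiom{KWP}}
\newcommand{\SVC}{\axiom{SVC}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\tcl}{tcl}
\DeclareMathOperator{\dom}{dom}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\PP}{\mathbb P}
\newcommand{\tup}[1]{\langle#1\rangle}

\title{A short proof of the Kinna--Wagner Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The principle $\KWP$ asserts that, for some $\alpha$, every set injects into the $\alpha$th iterated power set of an ordinal. Karagila and Schilhan proved the Kinna--Wagner Conjecture: if $V\models\ZF+\KWP$, then a model of $\ZF$ lying between $V$ and a set-generic extension of $V$ has the form $V(x)$ exactly when it satisfies $\KWP$. We give a short proof of their theorem, including its uniform and relativised forms. The argument rests on a single application of the forcing theorem, and it needs neither Boolean algebras nor quotient forcing.
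\end{abstract}
\maketitle

\section{Introduction}
Under the Axiom of Choice every set is coded by a set of ordinals. This is why a model of $\ZFC$ lying between $V\models\ZFC$ and a generic extension $V[G]$ is generated over $V$ by a single set. Without choice, Grigorieff \cite{Grigorieff} developed the theory of the intermediate models of the form $V(x)$, but there are others. The Bristol model \cite{Bristol} lies between $L$ and a Cohen extension of $L$ and is not $L(x)$ for any set $x$, and Hayut and Shani \cite{HayutShani} found such models over arbitrary ground models.

Kinna--Wagner Principles measure how many power set operations separate an arbitrary set from the ordinals. The first of them appears in \cite{KW}. Monro \cite{Monro} introduced the finite levels, and Karagila \cite{Bristol,Iterating} the transfinite ones. All of them fail in the Bristol model, and Karagila \cite{Approaching} conjectured that, over a ground model satisfying one of these principles, such a failure is the only obstacle to being of the form $V(x)$. Karagila and Schilhan proved this in a uniform version \cite[Theorem~4.6]{KS} and in a version relativised to $V$ \cite[Theorem~5.5]{KS}. Their result has since been applied to large cardinals in \cite{DGK}.

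The proof in \cite{KS}, the only one known to us, climbs the iterated power sets of the intermediate model $M$ and changes the ground model at every step. Having reached a model $V(z)$, it uses Grigorieff's theorem that $V[G]$ is a generic extension of $V(z)$. It then bounds the size of the new forcing by establishing a Kinna--Wagner Principle in $V(z)$, and passes to the complete subalgebra generated by a name.

We keep the induction on power sets, but we only ever force with the original forcing over $V$. We define an absolute binary operation $\star$ and show that the sets in question have the form $v\star a$, where $v\in V$ is arbitrary and $a\in M$ has bounded rank. The inductive step, Lemma~\ref{lemma:split}, consists of writing down the two factors. It follows that $M$ is generated by a rank initial segment of explicit height (Theorem~\ref{thm:rank}), and the two theorems of Karagila and Schilhan are obtained as Theorems~\ref{thm:KWC} and~\ref{thm:general}. A separate result of theirs, \cite[Theorem~5.1]{KS}, gives the more economical generator $\power^{\alpha+1}(\PP^{<\omega})^M$; we do not reprove that refinement.

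Several ingredients are old. The first step of the induction is the classical fact that a subset of $V$ in $V[G]$ is the image of a set of conditions under a relation from $V$. This underlies the notion of a support in the theory of semisets \cite{VH,Balcar}. Collecting the conditions which force nothing false about a given set is the first step of Solovay's $\Sigma$-construction \cite{Solovay}, and Kanovei's extension of that construction \cite{Kanovei} pairs names with actual sets, as we do. The coding in Section~\ref{sec:KWP} is the one behind the Balcar--Vop\v{e}nka--Monro theorem \cite{VB,Monro}, and the appeal to Replacement which ends the proof of Theorem~\ref{thm:KWC} is as in \cite{KS}.

\section{Preliminaries}
Throughout, $V$ is a model of $\ZF$, $\PP\in V$ is a forcing notion, and $G\subseteq\PP$ is a $V$-generic filter. We work in $V[G]$ with a predicate for $V$, recalling that Separation and Replacement hold in this language. An \emph{intermediate model} is a transitive $M\models\ZF$ with $V\subseteq M\subseteq V[G]$. We do not assume that $M$ is definable, and we do not need to, since each induction below mentions only a set-sized part of $M$.

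We write $M_\xi$ for the set of elements of $M$ of rank less than $\xi$, and a superscript $M$ indicates relativisation to $M$. Ordered pairs are Kuratowski pairs, limit ordinals are non-zero, and $A\leq^*B$ means that some partial function maps $B$ onto $A$.

For $x\in V[G]$, the least intermediate model with $x$ as an element is
\[V(x)=\bigcup\{L(v,x)\mid v\in V\},\]
where $L(v,x)$ is the constructible universe built over $\tcl(\{v,x\})$. In particular, $V(x)$ is definable uniformly in $x$.

\subsection{Generic extensions}
We use the definability of the forcing relation and the truth lemma (see \cite{Jech}), neither of which requires choice. We also need the usual estimate on the ranks of names. In $V$, let $V^\PP_0=\varnothing$ and $V^\PP_{\xi+1}=\power(\PP\times V^\PP_\xi)$, taking unions at limits. Let $\rho$ be the rank of $\PP$. By induction on $\xi$, every element of $V[G]_\xi$ has a name in $V_\xi^\PP$, and $V^\PP_\xi\subseteq V_{\rho+3\cdot\xi}$.

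Fix $\lambda=\rho\cdot\omega$ for the rest of the paper. If $\theta\geq\lambda$ is a limit ordinal, then $\rho+3\cdot\theta=\theta$, and so
\begin{equation}\label{eq:names}
\text{every element of $V[G]_\theta$ has a name in $V^\PP_\theta$, and }\PP\times V^\PP_\theta\subseteq V_\theta.
\end{equation}

\section{Kinna--Wagner Principles and coding}\label{sec:KWP}
Let $\power^0(e)=e$ and $\power^{\delta+1}(e)=\power(\power^\delta(e))$, again taking unions at limits. These sets increase with $e$. When $e$ is transitive they also increase with $\delta$. For an intermediate model $M$ and $e\in M$ we have $\power^\delta(e)^M=\power^\delta(e)\cap M$.

\begin{definition}[\cite{KS}]
The principle $\KWP^*_\alpha$ says that for every set $A$ there is an ordinal $\eta$ with $A\leq^*\power^\alpha(\eta)$. An intermediate model $M$ satisfies $\KWP^*_\alpha(V)$ if for every $A\in M$ there is $e\in V$ such that $M\models A\leq^*\power^\alpha(e)$. We write $\KWP$ for $\exists\alpha\,\KWP_\alpha^*$, and $\KWP^*(V)$ for $\exists\alpha\,\KWP^*_\alpha(V)$.
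\end{definition}

Stating $\KWP$ with injections gives the same principle, since $A\leq^*B$ yields an injection of $A$ into $\power(B)$. As the ordinals belong to $V$, $\KWP_\alpha^*$ implies $\KWP^*_\alpha(V)$.

We record two standard coding facts. The second serves only to put the generator in Theorem~\ref{thm:KWC} into its stated form. For a function $f$, let
\[E_f=\{\tup{u,u'}\in(\dom f)^2\mid f(u)\in f(u')\}.\]

\begin{lemma}\label{lemma:collapse}
Let $M$ and $N$ be intermediate models, let $\xi$ be a limit ordinal, and let $f$ be a function with range $M_\xi$. If $E_f\in N$, then $M_\xi\in N$.
\end{lemma}
\begin{proof}
Since $M_\xi$ is closed under singletons, $\dom f=\dom E_f$. Since $M_\xi$ is transitive, $f(u')=\{f(u)\mid\tup{u,u'}\in E_f\}$ for all $u'\in\dom f$. So $f$ is the Mostowski collapse of the well-founded relation $E_f$, and $N$ computes it correctly.
\end{proof}

\begin{lemma}\label{lemma:pairing}
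Let $\eta$ be an infinite ordinal closed under G\"odel's pairing function. For every $\alpha$ there is an injection $\pi_\alpha\colon\power^\alpha(\eta)^2\to\power^\alpha(\eta)$ such that for every intermediate model $N$ and every $E\subseteq\power^\alpha(\eta)^2$, we have $E\in N$ if and only if $\pi_\alpha``E\in N$.
\end{lemma}
\begin{proof}
Let $\pi_0$ be G\"odel's pairing, let $\pi_\alpha(a,b)=\tup{a,b}$ for limit $\alpha$, and let
\[\pi_{\alpha+1}(a,b)=\pi_\alpha``\bigl((\{0\}\times a)\cup(\{1\}\times b)\bigr).\]
By induction these maps are injective, and $\pi_\alpha^N$ is the restriction of $\pi_\alpha$ to $N$. It therefore suffices to see that $\pi_\alpha(a,b)\in N$ implies $a,b\in N$. This is clear when $\alpha$ is zero or a limit. At a successor it follows from the induction hypothesis applied to $(\{0\}\times a)\cup(\{1\}\times b)$.
\end{proof}

\section{The conjecture and its short proof}
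\subsection{Splitting off the ground model}
The following operation is modelled on the interpretation of names, with the generic filter replaced by a second set of the same shape as the name.

\begin{definition}
For sets $v$ and $a$, define $v\star a$ by recursion. Let $v\star1=v$, and for $a\neq1$ let
\[v\star a=\{v'\star a'\mid\exists s\,(\tup{s,v'}\in v\text{ and }\tup{s,a'}\in a)\}.\]
For classes $X$ and $Y$ we write $X\circledast Y=\{v\star a\mid v\in X,\ a\in Y\}$.
\end{definition}

This is a recursion on $\tcl(\{v\})\times\tcl(\{a\})$, so $\star$ is absolute between transitive models of $\ZF$. In particular, every intermediate model is closed under $\star$. Note that $1=\{\varnothing\}$ is not a set of ordered pairs, so the second clause applies whenever $a$ is a relation.

\begin{lemma}\label{lemma:split}
Let $M$ be an intermediate model and let $\theta\geq\lambda$ be a limit ordinal. If $x\in M$ and $x\subseteq V\circledast M_\theta$, then $x\in V\circledast M_{\theta+1}$.
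\end{lemma}
\begin{proof}
By Replacement there is $e\in V$ with $x\subseteq e\circledast M_\theta$. Fix a name $\dot x$ for $x$, let $S=\PP\times V_\theta^\PP$, and define
\begin{align*}
w&=\{\tup{\tup{p,\dot a},v}\in S\times e\mid p\forces\check v\star\dot a\in\dot x\},\\
b&=\{\tup{s,a}\in S\times M_\theta\mid v\star a\in x\text{ for every $v$ such that }\tup{s,v}\in w\}.
\end{align*}
Then $w\in V$. Also $b\in M$, as it is defined in an absolute way from $S$, $w$, $x$ and $M_\theta$, all of which lie in $M$. By \eqref{eq:names} we have $b\subseteq M_\theta$, so $b\in M_{\theta+1}$. We claim that $x=w\star b$.

The inclusion $w\star b\subseteq x$ is immediate from the definition of $b$. Conversely, take an element $v\star a$ of $x$, with $v\in e$ and $a\in M_\theta$. By \eqref{eq:names}, $a$ has a name $\dot a\in V^\PP_\theta$, and some $p\in G$ forces $\check v\star\dot a\in\dot x$. Let $s=\tup{p,\dot a}$, so that $\tup{s,v}\in w$. Whenever $\tup{s,v'}\in w$, the condition $p\in G$ forces $\check v'\star\dot a\in\dot x$, and hence $v'\star a\in x$. Thus $\tup{s,a}\in b$, and $v\star a\in w\star b$.
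\end{proof}

\begin{corollary}\label{cor:split}
If $M$ is an intermediate model and $e\in V$, then for every $\delta$,
\[\power^\delta(e)^M\subseteq V\circledast M_{\lambda+\omega\cdot\delta}.\]
\end{corollary}
\begin{proof}
We use induction on $\delta$. The case $\delta=0$ holds because $v=v\star1$ for all $v\in e$. The successor step is Lemma~\ref{lemma:split} with $\theta=\lambda+\omega\cdot\delta$, and at limits we take unions.
\end{proof}

\subsection{Proof of the conjecture}
Nothing beyond $\ZF$ is assumed about $V$ in the next two theorems.

\begin{theorem}\label{thm:rank}
If $M$ is an intermediate model of $\KWP^*_\alpha(V)$, then $M=V(M_\theta)$, where $\theta=\lambda+\omega\cdot(\alpha+3)$.
\end{theorem}
\begin{proof}
By minimality, $V(M_\theta)\subseteq M$. For the other inclusion, let $\xi$ be any limit ordinal. There are $e\in V$ and a partial function $f\in M$ from $\power^\alpha(e)^M$ onto $M_\xi$. Then $E_f\in\power^{\alpha+3}(e)^M$, so Corollary~\ref{cor:split} gives $E_f\in V\circledast M_\theta\subseteq V(M_\theta)$. By Lemma~\ref{lemma:collapse}, $M_\xi\in V(M_\theta)$.
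\end{proof}

This settles the conjecture as it was posed in \cite{Approaching}. We now derive the uniform version.

\begin{theorem}[Karagila--Schilhan]\label{thm:KWC}
There is a sequence of ordinals $\tup{\eta_\alpha\mid\alpha\in\Ord}$, definable without parameters in $\tup{V[G],\in,V}$, such that every intermediate model of $\KWP^*_\alpha$ is equal to $V(x)$ for some $x\subseteq\power^\alpha(\eta_\alpha)$.
\end{theorem}
\begin{proof}
Fix $\alpha$, and let $\theta$ be as in Theorem~\ref{thm:rank}. Suppose that $M$ is an intermediate model of $\KWP_\alpha^*$, so that $M=V(M_\theta)$. Take an ordinal $\eta$ and a partial function $f\in M$ from $\power^\alpha(\eta)^M$ onto $M_\theta$. Increasing $\eta$, we may assume that Lemma~\ref{lemma:pairing} applies. Let $x=\pi_\alpha``E_f\subseteq\power^\alpha(\eta)$. By that lemma, $x\in M$ and $E_f\in V(x)$. By Lemma~\ref{lemma:collapse}, $M_\theta\in V(x)$, and so $M=V(x)$.

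It remains to bound $\eta$ independently of $M$. For each $z$ with $V(z)\models\KWP_\alpha^*$, let $\eta(z)$ be the least $\eta$ such that $V(z)=V(x)$ for some $x\subseteq\power^\alpha(\eta)$. We have just seen that $\eta(z)$ exists, and it depends only on the model $V(z)$. By Theorem~\ref{thm:rank}, every intermediate model of $\KWP^*_\alpha$ is $V(z)$ for some $z$ in the set $V[G]_{\theta+1}$. So by Replacement
\[\eta_\alpha=\sup\{\eta(z)\mid V(z)\models\KWP^*_\alpha\}\]
is an ordinal. It is as required, and its definition mentions only $\alpha$ and $V$.
\end{proof}

\section{The general form and its consequences}
Theorem~\ref{thm:rank} was proved for the relativised principles, so it has the following immediate consequence, which extends \cite[Corollary~5.2]{KS}.

\begin{corollary}
Two intermediate models of $\KWP_\alpha^*(V)$ with the same sets of rank less than $\lambda+\omega\cdot(\alpha+3)$ are equal. In particular, for each $\alpha$ these models are indexed by a set.\qed
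\end{corollary}

We finish with the converse direction, where the argument is the usual one. It passes through the relativisation, introduced in \cite{KS}, of Blass's Small Violations of Choice \cite{Blass}.

\begin{definition}
An intermediate model $M$ satisfies $\SVC_V$ if there is $X\in M$ such that for every $A\in M$ there is $e\in V$ with $M\models A\leq^*X\times e$.
\end{definition}

\begin{theorem}[Karagila--Schilhan]\label{thm:general}
For an intermediate model $M$, the following are equivalent:
\begin{enumerate}
\item $M=V(x)$ for some set $x$.
\item $M\models\SVC_V$.
\item $M\models\KWP^*(V)$.
\end{enumerate}
If $V\models\KWP$, then they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $M\models\KWP$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (4) implies (3), and (3) implies (1) by Theorem~\ref{thm:rank}.

Assume (1), and let $X=\tcl(\{x\})^{<\omega}$. Any $A\in M$ lies in $L(v,x)$ for some $v\in V$. As always in a constructible hierarchy, each element of $L(v,x)$ is definable over some level from finitely many ordinals and finitely many elements of $\tcl(\{v\})\cup\tcl(\{x\})$. Coding the formula and the level by ordinals as well, we get an ordinal $\eta$ such that $A\leq^*X\times e$ holds in $L(v,x)$, where $e=(\eta\cup\tcl(\{v\}))^{<\omega}\in V$. This proves (2).

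Assume that $X$ witnesses (2), and work in $M$. Fix $\gamma$ with $X\subseteq M_\gamma=\power^\gamma(\varnothing)$. For every $e\in V$, both $X$ and $e$ are subsets of $\power^\gamma(\tcl(e))$, so $X\times e\subseteq\power^{\gamma+2}(\tcl(e))$. Hence $\KWP^*_{\gamma+2}(V)$ holds, which gives (3).

If moreover $V\models\KWP_\beta^*$, take $\gamma\geq\beta$ above. For every $e\in V$ there is an ordinal $\eta$ such that $e\leq^*\power^\beta(\eta)^V$ holds in $V$. Then in $M$ we have
\[X\times e\leq^*X\times\power^\beta(\eta)^V\subseteq\power^{\gamma+2}(\eta).\]
Hence $\KWP^*_{\gamma+2}$ holds, which gives (4).
\end{proof}

The list in \cite[Theorem~5.5]{KS} has one more item, that $M$ is a symmetric extension of $V$. Its equivalence with (1) is an earlier theorem, which does not involve Kinna--Wagner Principles and is quoted there from Grigorieff \cite{Grigorieff}; see also \cite{Usuba,KS:Sym}. It was not used in any of the proofs above.

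\end{document}
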